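\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true, linkcolor=purple, urlcolor=purple, citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gen}{\mathrm{Gen}^{\PP}_M}
\newcommand{\eqg}{\equiv^{\PP}_M}
\newcommand{\asi}{\mathrm{asi}}
\newcommand{\res}{\upharpoonright}

\title{Equivalence of generics and the union problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The union problem is shown to have a positive answer for the equivalence of generics of any proper forcing which adds no dominating reals, over the collapse of a countable elementary submodel. For these forcings, hyperfiniteness is characterized by asymptotic separation index. A version for arbitrary countable transitive models is also proved.
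\end{abstract}

\maketitle

\section{Introduction}

Fix a countable transitive model $M$ of a large finite fragment of $\mathsf{ZFC}$ and a notion of forcing $\PP\in M$. The $M$-generic filters for $\PP$ form a Polish space $\Gen$, which carries the countable Borel equivalence relation
\[
G\eqg G' \quad\Longleftrightarrow\quad M[G]=M[G'].
\]
This relation was introduced by Smythe \cite{Sm22}, following work of Clemens, Coskey and Dworetzky \cite{CCD} on Cohen forcing.

A Borel equivalence relation is called \emph{finite} when its classes are finite. Increasing unions of sequences of finite ones are \emph{hyperfinite}, and increasing unions of sequences of hyperfinite ones are \emph{hyperhyperfinite}. The \emph{union problem} \cite{DJK} asks whether the last two notions agree. Equivalence of generics is a natural place to look for a counterexample, because it is an increasing union of relations which $M$ can analyze one at a time, along a sequence which $M$ usually cannot see. Cohen forcing was such a candidate until Smythe \cite{Sm26}, presenting an argument of GPT-6, showed by asymptotic separation that its relation is hyperfinite. Hyperfiniteness has also been established for Prikry forcing \cite{CS}, for a class containing Sacks, Miller and Laver forcing \cite{DB}, and for Mathias forcing \cite{MF}.

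This note excludes a broad class of forcings as counterexamples, and shows that within this class the method of \cite{Sm26} succeeds whenever any method does. Call $M$ \emph{elementary} if it is the transitive collapse of a countable $N\prec V_\theta$, where $V_\theta$ reflects a sufficiently large finite set of formulas. Graphs coded in $M$ are defined in Section \ref{sec:codes}, and the asymptotic separation index $\asi$ is recalled in Section \ref{sec:asi}.

\begin{theorem}\label{thm:main}
Suppose that $M$ is elementary and that, in $M$, $\PP$ is proper and adds no dominating reals. The following are equivalent:
\begin{enumerate}
\item $\eqg$ is hyperfinite;
\item $\eqg$ is hyperhyperfinite;
\item $\eqg$ belongs to the least class which contains the finite Borel equivalence relations and is closed under countable increasing unions;
\item $\asi(H)<\infty$ for every locally finite graph $H$ coded in $M$;
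\item $\asi(H)\leq 1$ for every locally finite graph $H$ coded in $M$.
\end{enumerate}
\end{theorem}

No definability is required of $\PP$, and the Borel witnesses in (1)--(5) need not be coded in $M$. The theorem applies, for instance, to every proper $\omega^\omega$-bounding forcing. When the pieces of an increasing union do have witnesses in $M$, neither properness nor elementarity is needed (Theorem \ref{thm:external}). This yields a counterpart for random reals of the main theorem of \cite{Sm26} (Corollary \ref{cor:random}).

These results fall short of a solution to the union problem. It remains open in general, and also for the equivalence of generics of forcings which add dominating reals.

The relevance of domination to the union problem is due to Boykin and Jackson \cite{BJ}, and non-dominating sets were used in this connection by Frisch, Shinko and Vidny\'anszky \cite{FSV}. Their kind of diagonalization handles unions along sequences in $M$ (Lemma \ref{lem:union}). It does not apply directly to sequences outside $M$, since the resulting moduli need not belong to $M[G]$. To reach these, hyperfiniteness is first upgraded to asymptotic separation (Theorem \ref{thm:sep}), by a construction modeled on one of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}. The index two argument of \cite{Sm26} then applies. Properness is used to reflect arbitrary Borel witnesses into $M$ (Lemma \ref{lem:reflect}).

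\subsection*{AI disclosure:} This note was written by an AI system, and its proofs have not been independently checked.

\section{Names and coded relations}\label{sec:codes}

Since $\PP$ need not be an algebra of Borel sets, a substitute for Borel codes is required. Let $\mathcal{N}\in M$ be the set of nice names in $M$ for subsets of $\PP$. Two generics $G,G'$ are equivalent exactly when $G'=\tau^G$ and $G=\sigma^{G'}$ for some $\tau,\sigma\in\mathcal{N}$. Hence the $\eqg$-class of $G$ is an element of $M[G]$, definable there from $G$ and parameters in $M$.

\begin{definition}
Let $I\in M$. A family $(A_a)_{a\in I}$ of sets of $(k+1)$-tuples of equivalent generics is \emph{coded in $M$}, or just \emph{coded}, if there are a formula $\psi$ and a parameter $z\in M$ such that, for all $a\in I$ and all equivalent $G_0,\ldots,G_k$,
\[
(G_0,\ldots,G_k)\in A_a\quad\Longleftrightarrow\quad M[G_0]\models\psi(z,a,G_0,\ldots,G_k).
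\]
The same term is used for single sets, relations, graphs and functions.
\end{definition}

By the forcing theorem, such a family is determined by its \emph{code}
\[
\{(q,a,\tau_1,\ldots,\tau_k)\in\PP\times I\times\mathcal{N}^k : q\Vdash\psi(\check z,\check a,\dot G,\tau_1,\ldots,\tau_k)\}\in M,
\]
and each $A_a$ is Borel. The passage from a code to the family is definable in $M[G]$, and for fixed $I$ and $k$ the codes range over a set in $M$.

Anything defined over $M[G]$ from coded families and parameters in $M$ is again coded. Finiteness, distances and connected components in a coded graph are computed correctly in $M[G]$. A well-ordering of $\PP$ in $M$ orders the generics lexicographically, so every coded finite equivalence relation has a coded selector, taking the least element of each class.

A \emph{coded class} is a class of some coded equivalence relation. Components of coded graphs are examples. If $C$ is a class of a coded equivalence relation $R$, and a coded relation $A$ restricts to an equivalence relation on $C$, then the classes of $A\res C$ are also coded classes. To see this, replace $A\cap R$ by equality on those $R$-classes where it is not an equivalence relation.

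The next lemma allows us to work on one class at a time.

\begin{lemma}\label{lem:patch}
Let $R$ be a coded equivalence relation. Let $\Phi$ be a property of families of relations on an $R$-class, with a fixed index set and arity, which is expressible in the corresponding extension with parameters from $M$. Suppose that for each $R$-class $C$, some coded family restricts to one satisfying $\Phi$ on $C$. Then a single coded family does so for every $C$. For a coded sequence $(R_n)_{n\in\omega}$, the families can be obtained uniformly in $n$.
\end{lemma}

\begin{proof}
Well-order the set of codes in $M$, and on each class use the least code which works there. All members of a class generate the same extension, and this choice is definable in it from any one of them.
\end{proof}

If only some classes admit a suitable code, the same definition gives a coded family which works on all of those classes.

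\section{Asymptotic separation without dominating reals}\label{sec:asi}

In this section, assume that $\PP$ adds no dominating reals over $M$. That is, for every $G\in\Gen$ and $\varphi\in\omega^\omega\cap M[G]$, there is $f\in\omega^\omega\cap M$ with $f(r)\geq\varphi(r)$ for infinitely many $r$.

Say that a sequence $(r_j,m_j)_{j\in\omega}$ of pairs of positive integers is \emph{rapid} if $r_j\leq m_j$ and $100m_j\leq r_{j+1}$ for all $j$. The assumption on $\PP$ enters only through the following standard observation.

\begin{lemma}\label{lem:rapid}
For every nondecreasing $\varphi\in\omega^\omega\cap M[G]$, there is a rapid sequence in $M$ such that $\varphi(r_j)\leq m_j$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Take a strictly increasing $f\in M$ with $f(r)\geq\varphi(r)$ infinitely often. Put $a_0=1$ and $a_{l+1}=100f(a_l)$. If $a_l\leq r<a_{l+1}$ and $f(r)\geq \varphi(r)$, then $\varphi(a_l)\leq f(a_{l+1})$. This happens for infinitely many $l$ of some parity $\varepsilon\in\{0,1\}$. Let $r_j=a_{2j+\varepsilon}$ and $m_j=f(a_{2j+\varepsilon+1})$.
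\end{proof}

Call a coded class $C$ \emph{$M$-hyperfinite} if some coded family $(F_m)_{m\in\omega}$ restricts on $C$ to an increasing sequence of finite equivalence relations with union $C\times C$.

A \emph{presentation} of a set $C$ consists of a well-founded tree $T\subseteq\omega^{<\omega}$, in which every nonterminal node $u$ has all of the successors $u^\frown n$, together with equivalence relations $(R_u)_{u\in T}$ on $C$ such that:
\begin{itemize}
\item $R_\emptyset=C\times C$;
\item $R_u$ is finite if $u$ is terminal;
\item $R_u$ is the increasing union of the $R_{u^\frown n}$ otherwise.
\end{itemize}
The presentation is \emph{coded} if $T\in M$ and $(R_u)_{u\in T}$ is the restriction of a coded family.

\begin{lemma}\label{lem:union}
A coded class with a coded presentation is $M$-hyperfinite.
\end{lemma}

\begin{proof}
We show by induction on the tree that each class $D$ of each $R_u$ is $M$-hyperfinite. This is trivial if $u$ is terminal. Otherwise, write $S_n=R_{u^\frown n}\res D$. By the inductive hypothesis and Lemma \ref{lem:patch}, there is a coded family $(F_{n,m})_{n,m\in\omega}$ such that, on $D$, the $F_{n,m}$ are finite equivalence relations which increase with $m$ to $S_n$. Let $s_{n,m}:D\to D$ be their selectors.

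Fix $G\in D$. The set $D$ is countable in $M[G]$, so enumerate it there as $G_0,G_1,\ldots$, allowing repetitions. Let $A_r$ be the finite set of images of $G_0,\ldots,G_r$ under compositions of at most $r$ of the maps $s_{n,m}$ with $n,m\leq r$. Let $\varphi(r)$ be the least $m$ such that $F_{n,m}$ and $S_n$ agree on $A_r$ for all $n\leq r$. Then $\varphi$ is nondecreasing and lies in $M[G]$. Choose $(r_j,m_j)_{j\in\omega}\in M$ by Lemma \ref{lem:rapid}, and define
\[
t_0=\mathrm{id}_D,\qquad t_{j+1}=s_{r_j,m_j}\circ t_j.
\]
These maps are finite-to-one, so their kernels form an increasing sequence of finite equivalence relations on $D$. This sequence is the restriction of a coded family, since its definition uses only codes and the rapid sequence.

Given $a,b\in\omega$, take $j$ such that $a,b\leq r_j$, $G_a\mathrel{S_{r_j}}G_b$, and $\varphi(r_j)\leq m_j$. The points $t_j(G_a)$ and $t_j(G_b)$ belong to $A_{r_j}$, and they are $S_{r_j}$-equivalent because $t_j$ preserves each $S_{r_j}$-class. They are therefore $F_{r_j,m_j}$-equivalent, and $t_{j+1}(G_a)=t_{j+1}(G_b)$. Thus the kernels exhaust $D\times D$.
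\end{proof}

For a locally finite graph $H$, write $\rho$ for the path metric and $B_r(A)$ for the set of vertices within distance $r$ of $A$. The \emph{$t$-components} of a set $U$ are its components in the graph joining points of $U$ at distance at most $t$.

\begin{definition}
A \emph{$d$-separation} of $H$ is a family of sets $U^i_t$, for $i\leq d$ and $t\geq 1$, such that for each $t$ the sets $U^0_t,\ldots,U^d_t$ cover the vertices and have finite $t$-components. For Borel $H$, the \emph{asymptotic separation index} $\asi(H)$ of \cite{CJMST} is the least $d$ for which $H$ has a $d$-separation by Borel sets, or $\infty$ if there is none. A coded graph is \emph{$M$-separated} if for each $t\geq1$ there is a coded set $W$ such that $W$ and its complement have finite $t$-components.
\end{definition}

In particular, an $M$-separated graph has $\asi\leq1$.

\begin{theorem}\label{thm:sep}
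Let $H$ be a coded locally finite graph. Suppose that each component of $H$ either is $M$-hyperfinite, or has, for some $d$, a $d$-separation which is the restriction of a coded family. Then $H$ is $M$-separated.
\end{theorem}

\begin{proof}
Fix $t\geq 1$. By Lemma \ref{lem:patch}, it is enough to find a coded set which works on one given component $C$. All sets and relations below are taken inside $C$.

\begin{claim}
There are $d\in\omega$ and a coded family of equivalence relations $Q^i_{r,m}$, for $i\leq d$ and $r,m\geq1$, with these properties. The classes of $Q^i_{r,m}$ have diameter at most $m$. For every $G$ and $r$, and all sufficiently large $m$, the ball $B_r(G)$ lies in a single class of $Q^i_{r,m}$ for some $i\leq d$.
\end{claim}

If $(F_l)_{l\in\omega}$ witnesses that $C$ is $M$-hyperfinite, take $d=0$. Relate two points by $Q^0_{r,m}$ if they are equal or lie in a common $F_l$-class of diameter at most $m$, for some $l$. This is an equivalence relation because the $F_l$ increase, and it is as required because every ball lies in some $F_l$-class.

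If instead $(U^i_s)$ is a $d$-separation, then the sets $B_r(A)$, as $A$ ranges over the $2r$-components of $U^i_{2r}$, are finite and pairwise disjoint. Let the classes of $Q^i_{r,m}$ be those of diameter at most $m$, together with the remaining singletons. This proves Claim 1.

Fix $G\in C$. Choose a nondecreasing $\varphi\in M[G]$ such that, whenever $m\geq\varphi(r)$, the ball $B_{2r}(G)$ lies in a class of some $Q^i_{2r,m}$. By Lemma \ref{lem:rapid} and the pigeonhole principle, there are a rapid sequence in $M$ and a single $i\leq d$ such that, for infinitely many $j$, the ball $B_{2r_j}(G)$ lies in a class of
\[
Q_j=Q^i_{2r_j,m_j}.
\]
After discarding finitely many terms, we may assume $r_0\geq100t$.

A \emph{$j$-core} is a nonempty set of the form $\{G':B_{r_j}(G')\subseteq A\}$, where $A$ is a $Q_j$-class. The $j$-cores have diameter at most $m_j$ and are more than $r_j$ apart. Since $r_j\to\infty$, every point of $C$ belongs to a $j$-core for some $j$.

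We enlarge the cores so that their boundaries stay away from one another. Put
\[
e_0=0,\qquad e_{j+1}=5e_j+6t+m_j,\qquad g_j=e_j+3t.
\]
Inductively, $e_j\leq r_j/50$, since this bound gives $e_{j+1}\leq 2m_j\leq r_{j+1}/50$. Define families $\mathcal{D}_j$ by recursion as follows. Once $\mathcal{D}_l$ is known, let
\[
\Theta_l(A)=A\cup\bigcup\{B_{g_l}(D):D\in\mathcal{D}_l\text{ and }\rho(D,A)\leq g_l\}.
\]
Let $\mathcal{D}_j$ consist of the sets $\Theta_0\Theta_1\cdots\Theta_{j-1}(K)$, where $K$ is a $j$-core. For $j=0$, these are just the $0$-cores.

\begin{claim}
The members of $\mathcal{D}_j$ are finite and more than $2g_j$ apart. If $l<j$, $D\in\mathcal{D}_l$ and $D'\in\mathcal{D}_j$, then either $B_{3t}(D)\subseteq D'$ or $\rho(D,D')>3t$.
\end{claim}

Suppose that, for every $l<j$, each member of $\mathcal{D}_l$ lies within distance $e_l$ of its core. Such a member has diameter at most $m_l+2e_l$, so $\Theta_l$ enlarges any set by a distance of at most
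\[
2g_l+m_l+2e_l=e_{l+1}-e_l.
\]
Summing over $l<j$, each member of $\mathcal{D}_j$ lies within distance $e_j$ of its core. By induction this holds for all $j$. Hence the members of $\mathcal{D}_j$ are finite and are more than $r_j-2e_j\geq 2g_j$ apart.

Now let $A$ be the set to which $\Theta_l$ is applied in the construction of $D'$. If $\rho(D,A)\leq g_l$, then $B_{g_l}(D)\subseteq D'$. Otherwise $\rho(D,\Theta_l(A))>g_l$, because the other members of $\mathcal{D}_l$ are more than $2g_l$ from $D$. The remaining operations enlarge $\Theta_l(A)$ by at most $e_l$, so $\rho(D,D')>g_l-e_l=3t$. This proves Claim 2.

Let $W$ be the union of the shells $B_t(D)\setminus D$, over all $j$ and all $D\in\mathcal{D}_j$. It is defined from codes, $i$, and the rapid sequence, so it is the restriction of a coded set. By Claim 2, different shells are more than $t$ apart. Each $t$-component of $W$ therefore lies in one shell, and is finite.

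Finally, any point of $C\setminus W$ belongs to some $D\in\bigcup_j\mathcal{D}_j$. A path with steps of length at most $t$ cannot leave $D$ without visiting its shell. So the $t$-component of that point in $C\setminus W$ is contained in $D$, and is finite too.
\end{proof}

\section{Proof of the union theorem}

We first isolate the argument of \cite[Theorem 4.1]{Sm26} in the form needed here. It applies to any $\PP$. Write $\Delta$ for equality on $\Gen$.

\begin{lemma}\label{lem:smythe}
Let $L_1\subseteq L_2\subseteq\cdots$ be locally finite graphs, each coded in $M$, such that $E=\Delta\cup\bigcup_nL_n$ is an equivalence relation. Suppose that every coded locally finite graph with the same components as some $L_n$ is $M$-separated. Then $E$ is hyperfinite.
\end{lemma}

\begin{proof}
Starting from $F_0=\Delta$, we define coded finite equivalence relations $F_n$ whose classes lie within components of $L_n$. Given $F_{n-1}$, let $s$ be its selector. The graph
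\[
H_n=(F_{n-1}\cup L_n)\setminus\Delta
\]
is coded and locally finite, and has the same components as $L_n$. Choose a coded set $W_n$ such that $W_n$ and its complement have finite $3$-components with respect to $H_n$. These components are the classes of a coded finite equivalence relation $S_n$. Set
\[
G\mathrel{F_n}G'\quad\Longleftrightarrow\quad s(G)\mathrel{S_n}s(G').
\]
Then $F_n$ is as required and contains $F_{n-1}$.

Let $F=\bigcup_nF_n$, a hyperfinite subrelation of $E$. Any three distinct $E$-equivalent points are pairwise adjacent in some $L_n$. Their images under the selector for $F_{n-1}$ are then within $H_n$-distance $3$ of one another. Two of these images lie on the same side of $W_n$, so two of the three points are $F_n$-equivalent. Thus each $E$-class contains at most two $F$-classes. A countable Borel equivalence relation with a hyperfinite subrelation of finite index is hyperfinite \cite[Proposition 1.3(vii)]{JKL}.
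\end{proof}

In the next theorem, $M$ need not be elementary, and the sequence $(R_n)$ need not be coded.

\begin{theorem}\label{thm:external}
Suppose that $\PP$ adds no dominating reals over $M$. Let $R_0\subseteq R_1\subseteq\cdots$ be equivalence relations on $\Gen$, each coded in $M$ and with all of its classes $M$-hyperfinite. Then $\bigcup_nR_n$ is hyperfinite.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:patch}, each $R_n$ is an increasing union of coded finite equivalence relations $F_{n,m}$. Let $L_n=\bigcup_{i\leq n}F_{i,n}\setminus\Delta$. Every component of $L_n$ is contained in an $R_n$-class, and so is $M$-hyperfinite. Apply Theorem \ref{thm:sep} and Lemma \ref{lem:smythe}.
\end{proof}

\begin{corollary}\label{cor:random}
Let $\Gamma$ be a group of measure-class preserving Borel bijections of $2^\omega$, each with a Borel code in $M$. Its orbit equivalence relation is hyperfinite on the set of all random reals over $M$ if and only if it is hyperfinite on some conull Borel set.
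\end{corollary}

\begin{proof}
The random reals over $M$ form a conull Borel set, which gives one direction. For the other, write $\Gamma$ as an increasing union of finitely generated subgroups $\Gamma_n$, and fix $n$. Enumerate $\Gamma_n$ as $(\gamma_k)_{k\in\omega}$ in $M$.

A witness $(F_m)$ to the almost everywhere hyperfiniteness of the action of $\Gamma_n$ is described, up to a null set, by $G_\delta$ sets almost equal to $\{x:x\mathrel{F_m}\gamma_k(x)\}$. Whether given $G_\delta$ sets describe a witness at almost every point is a Borel condition on their codes. The existence of a witness is therefore a $\Sigma^1_1$ statement with parameters in $M$, and so it holds in $M$.

Thus $M$ contains Borel codes for an invariant conull set and a hyperfiniteness witness on it, and these keep their properties in $\mathbf{V}$. That set contains every random real over $M$. Identifying random reals with their generic filters, each $\Gamma_n$-orbit is therefore $M$-hyperfinite. Random forcing adds no dominating reals, so Theorem \ref{thm:external} applies.
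\end{proof}

It remains to bring arbitrary Borel witnesses into $M$.

\begin{lemma}\label{lem:reflect}
Suppose that $M$ is elementary and $\PP$ is proper in $M$. Let $H$ be a coded locally finite graph.
\begin{enumerate}
\item[(a)] If condition \textup{(3)} of Theorem \ref{thm:main} holds, then every component of $H$ has a coded presentation.
\item[(b)] If $\asi(H)\leq d$, then every component of $H$ has a $d$-separation which is the restriction of a coded family.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By hypothesis, there are a well-founded tree $T$ and Borel equivalence relations $(R_u)_{u\in T}$ which restrict to a presentation of every $\eqg$-class, and hence of every component of $H$. Quantifiers over a component can be replaced by quantifiers over the countable set $\mathcal{N}$. So this property of $(R_u)$ is $\Pi^1_1$, and it persists in forcing extensions of $\mathbf{V}$.

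Let $\pi:N\to M$ be the collapse, where $N\prec V_\theta$. Then $\PP^*=\pi^{-1}(\PP)$ is proper. The preimage under $\pi$ of the code for $H$ defines, in any extension $\mathbf{V}[G]$ by $\PP^*$, a locally finite graph $H^*$ on the $\mathbf{V}$-generic filters which generate that extension. Consider the following property of $q\in\PP^*$:
\begin{quote}
$(*)$ There are a well-founded tree and a code such that $q$ forces the coded family to restrict to a presentation, indexed by that tree, of the $H^*$-component of $\dot G$.
\end{quote}
We show that every $p\in\PP^*\cap N$ has an extension satisfying $(*)$. By elementarity, the conditions satisfying the corresponding statement in $M$ are then dense in $\PP$. Every $M$-generic filter contains one, and well-foundedness is absolute, so (a) follows.

For $G\subseteq\PP^*$, write $\overline{G}=\pi''(G\cap N)$. In extensions by $\PP^*$, define
\[
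G'\mathrel{R^*_u}G''\quad\Longleftrightarrow\quad \overline{G'}\mathrel{R_u}\overline{G''}.
\]
The parameters here are $\pi$, $T$ and Borel codes, all of which lie in $\mathbf{V}$. Hence $(R^*_u)_{u\in T}$ has a code in $\mathbf{V}$.

Let $q\leq p$ be $(N,\PP^*)$-generic, and let $G$ be a $\mathbf{V}$-generic filter containing $q$. By the basic theory of proper forcing \cite[Chapter III]{Sh}, we have $N[G]\prec V_\theta[G]$ and $N[G]\cap\mathbf{V}=N$. Moreover, $\overline{G}$ is $M$-generic, and $\pi$ extends to an isomorphism $N[G]\to M[\overline{G}]$. This isomorphism sends each $G'\subseteq\PP^*$ in $N[G]$ to $\overline{G'}$.

The $H^*$-component $C$ of $G$ is a countable element of $N[G]$, so $C\subseteq N[G]$. It follows that $G'\mapsto\overline{G'}$ is a graph isomorphism from $C$ onto the $H$-component of $\overline{G}$. Since $(R_u)$ restricts to a presentation of the latter, $(R_u^*)$ restricts to a presentation of $C$. Thus $q$ satisfies $(*)$.

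(b) Repeat the argument with a Borel $d$-separation $(U^i_t)$ in place of $(R_u)$. Being a $d$-separation is also $\Pi^1_1$, and it is preserved by the graph isomorphism $G'\mapsto\overline{G'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and $(5)\Rightarrow(4)$ are immediate. Each of (3) and (4) implies:
\begin{quote}
$(\dagger)$ Every coded locally finite graph is $M$-separated.
\end{quote}
For (3), use Lemma \ref{lem:reflect}(a), Lemma \ref{lem:union} and Theorem \ref{thm:sep}. For (4), use Lemma \ref{lem:reflect}(b) and Theorem \ref{thm:sep}. Since $(\dagger)$ gives (5), it only remains to deduce (1) from $(\dagger)$.

For $\tau,\sigma\in\mathcal{N}$, let $K_{\tau,\sigma}$ be the graph whose edges are the pairs $\{G,G'\}$ of distinct generics with $\tau^G=G'$ and $\sigma^{G'}=G$. This graph is coded and has degree at most $2$. Enumerate these graphs in $\mathbf{V}$, and let $L_n$ be the union of the first $n$ of them. Then $\Delta\cup\bigcup_nL_n$ is $\eqg$, which is hyperfinite by $(\dagger)$ and Lemma \ref{lem:smythe}.
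\end{proof}

The assumption on dominating reals cannot be removed from the implication $(1)\Rightarrow(4)$. Mathias forcing is proper, and it satisfies (1) by \cite{MF}. The graph joining each Mathias real $x$ to $x\setminus\{\min x\}$ is coded and locally finite. Every infinite subset of a Mathias real over $M$ is again one \cite{Ma}. So by the Galvin--Prikry theorem \cite{GP}, any finite Borel cover of the Mathias reals has a member containing all infinite subsets of some infinite set. That member contains an infinite path, and hence the graph has infinite asymptotic separation index.

\end{document}
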